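\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Gates and the homology of one-dimensional solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55N35; Secondary 37D20, 37B10.}
\keywords{Smale spaces, generalized solenoids, homology, train tracks.}

\begin{abstract}
Amini, Putnam and Saeidi Gholikandi determined the stable and unstable homology of one-dimensional generalized solenoids. We give a short proof of their result. It applies to any presentation of the solenoid, and it obtains both homology theories from one signed incidence matrix and its transpose.
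\end{abstract}

\maketitle

\section*{Introduction}

Ruelle's Smale spaces \cite{R} are compact dynamical systems which split locally into a contracting and an expanding direction. Putnam \cite{P} attached to them two homology theories, $H^s_*$ and $H^u_*$, extending Krieger's dimension groups \cite{K} for shifts of finite type. The one-dimensional solenoids of Williams \cite{W}, in the generality of Yi \cite{Y} and Thomsen \cite{T1}, are inverse limits of expanding maps of finite graphs. Their homology was found by Amini, Putnam and Saeidi Gholikandi \cite{APS}, and the answer depends on whether the solenoid is orientable.

The proof in \cite{APS} first passes to a power of the map and to a wedge of circles. It finds an invariant vector by a case analysis, recodes the symbolic cover, and computes the stable and unstable boundary maps separately. A later route to $H^s_*$ is due to Proietti and Yamashita, who identify it with groupoid homology \cite{PY2} and prove, by sheaf theory, a Poincar\'e duality with cohomology twisted by orientations \cite{PY4}. Related computations for the groupoids and $C^*$-algebras of solenoids are in \cite{T1,DY,Y2}.

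Our aim is a direct proof. Every point of the graph has exactly two sides, its \emph{gates}, and a point of the solenoid with two symbolic codes has one code for each gate. This gives explicit graphs for all the fibre products in Putnam's complex. The stable boundary map can be read off from these graphs, and counting intersections shows that the unstable one is its transpose. No power, change of presentation or recoding of the cover is needed, and the invariance of the vector comes for free. We quote only the foundations of Putnam's theory (Theorem \ref{found}) and the fact that solenoids are Smale spaces.

Several ingredients are borrowed. The cover is Yi's \cite{Y}, and its fibres are described in \cite{APS} for the presentations used there. Gates come from the theory of train tracks \cite{BH}; the kernel of our transposed matrix is given by the switch conditions of that theory (see \cite{BBK}). The spanning tree argument at the end is standard for signed graphs \cite{Z}. Our two-term complex is the twisted cellular cochain complex of the graph, as one would expect from \cite{AP} and \cite{PY4}.

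Section 1 fixes the background and proves the transposition lemma. Section 2 treats gates, orientations and the cover. Section 3 states the results and then proves them.

\section{Smale spaces}

We shall not need the axioms of a Smale space, for which see \cite{P}. Two points are \emph{stably equivalent} if their forward orbits are asymptotic, and \emph{unstably equivalent} if their backward orbits are. A factor map is \emph{$s$-resolving} if it is injective on each stable class, and \emph{$s$-bijective} if it maps each stable class bijectively onto a stable class.

\subsection{Shifts of finite type}

Let $G$ be a finite directed graph with vertex set $G^0$, edge set $G^1$ and initial and terminal maps $i,t$, both surjective. Let $\Sigma_G$ be the space of bi-infinite paths, with the left shift $\sigma$. For $y\in\Sigma_G$ and $k\in\Z$, the sets
\[
\{z: z_n=y_n \text{ for all } n\ge k\},\qquad \{z: z_n=y_n \text{ for all } n<k\}
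\]
are the \emph{stable} and \emph{unstable $k$-cylinders} of $y$. Their \emph{type} is the vertex $i(y_k)=t(y_{k-1})$. A stable and an unstable $k$-cylinder meet in exactly one point if their types agree, and are disjoint otherwise.

The stable $k$-cylinders partition $\Sigma_G$. So a finite union $A$ of them has a well-defined type $\langle A\rangle_k\in\Z G^0$, the sum of the types of its members. Splitting each cylinder according to the symbol at time $k-1$ gives
\[
\langle A\rangle_{k-1}=\gamma^s\langle A\rangle_k,\qquad\text{where}\quad \gamma^s(\alpha)=\sum_{t(a)=\alpha}i(a).
\]
We write $M^T$ for the transpose of a map $M$ between free abelian groups with given bases, and put $\gamma^u=(\gamma^s)^T$. The class of $a$ at stage $n$ of a stationary inductive limit is written $[a,n]$.

Krieger's group $D^s$ is generated by classes $[A]$ of compact open subsets $A$ of stable classes, and $[A]$ is additive under disjoint unions. The group $D^u$ is defined in the same way from unstable classes.

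\begin{theorem}[\cite{P}]\label{found}\leavevmode
\begin{enumerate}
\item We have $D^s(\Sigma_G)=\varinjlim(\Z G^0,\gamma^s)$ and $D^u(\Sigma_G)=\varinjlim(\Z G^0,\gamma^u)$. A stable $(-n)$-cylinder, respectively an unstable $n$-cylinder, of type $\alpha$ has class $[\alpha,n]$.
\item An $s$-bijective factor map $\delta$ between shifts of finite type induces homomorphisms $\delta^s[A]=[\delta(A)]$ on $D^s$ and $\delta^{u*}[B]=\sum_l[B_l]$ on $D^u$. Here $\delta^{-1}(B)$ is written as a finite disjoint union of compact open subsets $B_l$ of unstable classes.
\item An $s$-resolving factor map from an irreducible shift of finite type onto a Smale space is $s$-bijective.
\item Let $\rho$ be an $s$-bijective factor map from a shift of finite type $\Sigma$ onto a Smale space $Y$. For $N\geq 0$ put
\[
\Sigma_N=\{(I^0,\dots,I^N)\in\Sigma^{N+1}:\rho(I^0)=\dots=\rho(I^N)\}.
\]
These are shifts of finite type, and the maps $\delta_j:\Sigma_N\to\Sigma_{N-1}$ deleting $I^j$ are $s$-bijective factor maps. The groups $H^s_N(Y)$ and $H^u_N(Y)$ are the homology and the cohomology, in position $N$, of
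\[
\Bigl(D^s(\Sigma_*),\ \sum_j(-1)^j\delta_j^s\Bigr)\quad\text{and}\quad
\Bigl(D^u(\Sigma_*),\ \sum_j(-1)^j\delta_j^{u*}\Bigr).
\]
\end{enumerate}
\end{theorem}

See \cite{P}, Section 3.3 for (1), Theorems 3.4.1 and 3.5.1 for (2), Theorem 2.5.8 for (3), and Theorems 2.5.14 and 7.2.1 with Section 4.3 for (4). The passage between reduced and unreduced complexes is also treated in \cite{Pr}. We index $H^u$ as in \cite{APS}.

\begin{lemma}\label{transpose}
Let $\delta:\Sigma_H\to\Sigma_G$ be an $s$-bijective factor map such that $(\delta z)_n$ depends only on the $z_m$ with $m\le n$. Let $\Delta:\Z H^0\to\Z G^0$ be a homomorphism. Suppose that $\delta$ carries every stable $k$-cylinder of type $\alpha$ onto a finite union of stable $k$-cylinders, of total type $\Delta\alpha$. Then $\Delta\gamma^s=\gamma^s\Delta$, and
\[
\delta^s[a,n]=[\Delta a,n],\qquad \delta^{u*}[b,n]=[\Delta^Tb,n].
\]
\end{lemma}

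\begin{proof}
Let $S$ be a stable $k$-cylinder of type $\alpha$, and note that $\delta$ is injective on $S$. Splitting into $(k-1)$-cylinders before or after applying $\delta$ gives $\Delta\gamma^s\alpha=\langle\delta S\rangle_{k-1}=\gamma^s\Delta\alpha$. The formula for $\delta^s$ is immediate.

Let $U\subset\Sigma_G$ be an unstable $k$-cylinder of type $\beta$. By the first hypothesis, $\delta^{-1}U$ is a union of unstable $k$-cylinders. The number of these having type $\alpha$ is
\[
\#(S\cap\delta^{-1}U)=\#(\delta S\cap U),
\]
which is the coefficient of $\beta$ in $\Delta\alpha$. This is the formula for $\delta^{u*}$.
\end{proof}

\section{One-dimensional generalized solenoids}

\begin{definition}[\cite{T1}]
Let $X$ be a finite connected graph with vertex set $V$ and set of open edges $E$, and let $f:X\to X$ be continuous. The pair $(X,f)$ is a \emph{pre-solenoid} if the following hold.
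\begin{itemize}
\item \emph{Expansion.} For some compatible metric and some $C>0$, $\lambda>1$, we have $\dist(f^nx,f^ny)\ge C\lambda^n\dist(x,y)$ whenever $x,y$ lie in one edge and $f^n$ maps the interval between them into an edge.
\item \emph{Non-folding.} Each $f^n$ is locally injective on each edge.
\item \emph{Markov.} $f(V)\subset V$.
\item \emph{Mixing.} Each edge is mapped onto $X$ by some $f^m$.
\item \emph{Flattening.} There is $d$ such that each point has a neighbourhood whose image under $f^d$ is homeomorphic to an open interval.
\end{itemize}
\end{definition}

The associated \emph{solenoid} is the inverse limit, which we write as
\[
\overline X=\{(x_n)_{n\in\Z}: f(x_n)=x_{n+1}\},
\]
with the left shift $\overline f$. It is a Smale space \cite{T1,T2}. Fix a pre-solenoid from now on.

Call the components of $X\setminus f^{-1}V$ \emph{pieces}. A piece is an open interval which $f$ maps monotonically into an edge, with its ends going to $V$. So $f$ maps it homeomorphically onto that edge. By uniform continuity there are finitely many pieces, and by non-folding $f^{-1}V$ is then finite. Following Yi, let $G$ be the directed graph with $G^0=E$ and $G^1$ the set of pieces, where $i(I)$ is the edge containing $I$ and $t(I)=f(I)$. Put $\Sigma_X=\Sigma_G$.

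A \emph{germ} at $x\in X$ is a direction in which one can leave $x$. There are two germs at a point of an edge, and the germs at vertices are the ends of the edges. A germ $h$ lies in a unique edge $e(h)$ and in a unique piece, and $f$ sends germs at $x$ to germs at $f(x)$. Call two germs at $x$ equivalent if some iterate of $f$ identifies them. The equivalence classes are the \emph{gates} at $x$.

\begin{lemma}\label{gates}
Every point $x$ has exactly two gates, and $f$ maps them bijectively to the gates at $f(x)$. The map $f^d$ sends all germs in a gate to a single germ. If $x\notin V$, each gate at $x$ is a single germ.
\end{lemma}

\begin{proof}
By definition, $f$ is injective on the gates at a point. By non-folding, the two germs at a point of an edge lie in different gates. By mixing, every $x$ is the image of such a point under an iterate, so it has at least two gates. By flattening, the germs at $x$ have at most two images under $f^d$. Since different gates have disjoint images, all the claims follow.
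\end{proof}

The pre-solenoid is \emph{orientable} if the edges can be oriented so that $f$ preserves orientation on all pieces, or reverses it on all pieces. A \emph{labelling} names the two gates at each vertex $v$ as $v^+$ and $v^-$. It gives each germ $h$ at a vertex the sign $\varepsilon(h)=\pm1$ of its gate. We put $\eta(v)=1$ if $f(v^+)=f(v)^+$, and $\eta(v)=-1$ otherwise. An edge is \emph{coherent} if its two ends have opposite signs.

\begin{lemma}\label{orient}
The pre-solenoid is orientable if and only if some labelling makes every edge coherent.
\end{lemma}

\begin{proof}
Suppose that it is orientable, and call a germ positive if it points forwards and negative otherwise. Then $f$ preserves the signs of all germs or reverses them all, so the sign is constant on each gate. The two gates at a vertex contain the images, under an iterate, of the two germs at a point of an edge. They therefore have opposite signs, and we have a labelling with every edge coherent.

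Conversely, given such a labelling, orient each edge from its positive end to its negative end. Label the gates at the points of the edges by calling the forward germ positive. Now every germ is positive exactly when it points forwards, and $\eta$ is defined on all of $X$. On the closure of a piece, $\eta$ is constantly $1$ or $-1$, according as $f$ preserves or reverses the orientation of that piece. As $X$ is connected, $\eta$ is constant.
\end{proof}

We turn to the cover. The components of $X\setminus f^{-n}V$ will be called \emph{$n$-intervals}. By induction they are the sets
\[
I_0\cap f^{-1}I_1\cap\dots\cap f^{-(n-1)}I_{n-1},
\]
one for each path of length $n$ in $G$, and $f^n$ maps each of them onto an edge. Mixing shows that $G$ is irreducible, and expansion shows that the diameters of the $n$-intervals tend to zero uniformly. A right-infinite path is thus a decreasing sequence of intervals whose closures shrink to a point, and we say that the path \emph{codes} this point. Define a continuous equivariant map
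\[
\rho:\Sigma_X\to\overline X,\qquad \rho(I)_n=\text{the point coded by }(I_m)_{m\ge n}.
\]
The \emph{itinerary} of a germ $h$ is the sequence of pieces containing $h,fh,f^2h,\dots$.

\begin{lemma}\label{cover}
The map $\rho$ is an $s$-bijective factor map. Let $x\in\overline X$.
\begin{enumerate}
\item If no $x_n$ lies in $V$, then $x$ has exactly one preimage.
\item Otherwise $x$ has two preimages, one for each sequence of gates $g_n$ at $x_n$ with $f(g_n)=g_{n+1}$. The corresponding preimage $I$ is such that $(I_m)_{m\ge n}$ is the itinerary of the germ $f^d(g_{n-d})\in g_n$.
\end{enumerate}
Distinct germs have distinct itineraries.
\end{lemma}

\begin{proof}
A point whose forward orbit misses $V$ lies in one $n$-interval for each $n$, and in the closure of no other. So it has exactly one code, which proves (1).

Now take a point whose forward orbit meets $V$. For large $n$ it lies in no $n$-interval, and no $n$-interval is long enough to have both ends there. The $n$-intervals having it in their closure then correspond bijectively to the germs at the point. Hence its codes are the itineraries of these germs, and the itineraries are distinct. (Germs at different points have different itineraries, since the itinerary of a germ codes its base point.)

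In case (2), the preimages of $x$ therefore correspond to the sequences of germs $h_n$ at $x_n$ with $f(h_n)=h_{n+1}$. If $g_n$ is the gate of $h_n$, then $h_n=f^d(g_{n-d})$ by Lemma \ref{gates}. Conversely, this formula produces such a sequence from each of the two sequences of gates. This proves (2), and shows that $\rho$ is onto.

The two preimages have different germs $h_n$, and so different tails, for every $n$. They are therefore not stably equivalent. Thus $\rho$ is $s$-resolving, and Theorem \ref{found}(3) applies.
\end{proof}

\section{Homology}

\subsection{Statement of the results}

Fix any labelling, and define the signed incidence matrix
\[
\partial:\Z V\to\Z E,\qquad \partial v=\sum_{h\text{ a germ at }v}\varepsilon(h)\,e(h).
\]
We abbreviate $H^s_N(\overline X,\overline f)$ and $H^u_N(\overline X,\overline f)$ to $H^s_N$ and $H^u_N$.

\begin{theorem}\label{general}
For every pre-solenoid, $\gamma^s$ preserves the image of $\partial$, $\gamma^u$ preserves the kernel of $\partial^T$, and
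\[
H^s_0\cong\varinjlim(\coker\partial,\gamma^s),\qquad
H^u_0\cong\varinjlim(\ker\partial^T,\gamma^u).
\]
If $(X,f)$ is orientable, then $H^s_1\cong H^u_1\cong\Z$. If it is not, then $H^s_1=0$ and $H^u_1\cong\Z_2$. All other groups vanish.
\end{theorem}

Suppose that $X$ has a single vertex $p$. Let $E_+$ and $E_-$ be the sets of edges with both ends in $p^+$ and with both ends in $p^-$, respectively. Put
\[
w=\sum_{e\in E_+}e-\sum_{e\in E_-}e,\qquad
w^*[a,n]=\eta(p)^n\,w^Ta\quad\bigl([a,n]\in D^u(\Sigma_X)\bigr).
\]
We shall see that $w^*$ is well defined.

\begin{theorem}[Amini, Putnam and Saeidi Gholikandi]\label{main}
Let $(X,f)$ be a pre-solenoid with a single vertex. Its homology vanishes in degrees other than $0$ and $1$, and in these degrees it is as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccc}
 & H^s_0 & H^s_1 & H^u_0 & H^u_1\\ \hline
\text{orientable} & D^s(\Sigma_X) & \Z & D^u(\Sigma_X) & \Z\\
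\text{not orientable} & D^s(\Sigma_X)/\langle 2[w,1]\rangle & 0 & \ker w^* & \Z_2
\end{array}
\]
\end{theorem}

This contains Theorems 3.1 and 3.2 of the arXiv version of \cite{APS}. There $\Sigma_X$ and $w$ are defined after the solenoid has been replaced by a power, presented on a wedge of circles as in \cite{W}, in such a way that $f$ sends all germs at $p$ onto two fixed germs. In that situation $\eta(p)=1$, and the sets $E_a,E_b$ of \cite{APS} are our $E_+,E_-$. The replacement does not change the homology, so by Theorem \ref{general} it does not change orientability either.

\begin{example}
Take the doubling map of $\mathbb R/\Z$ with vertices $1/3$ and $2/3$. Its wrapping rule is $a\mapsto b$, $b\mapsto aba$. The image of $\partial$ is generated by $a-b$, and $\gamma^s$ acts on the cokernel as multiplication by $2$. So $H^s_0\cong\Z[1/2]$, whereas $D^s(\Sigma_X)$ has rank two. Thus the table requires a single vertex, and Theorem \ref{general} is its form for arbitrary presentations.
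\end{example}

\subsection{Proofs}

We apply Theorem \ref{found}(4) to $\rho$. Fix $N\ge0$. A \emph{mark} at $x\in X$ is a non-constant $(N+1)$-tuple of gates at $x$. By Lemma \ref{gates}, $f$ maps the marks at $x$ bijectively to the marks at $f(x)$. By Lemma \ref{cover}, a point of $\Sigma_N$ is either \emph{diagonal}, of the form $(I,\dots,I)$, or a \emph{marked orbit}: an orbit $(x_n)$ meeting $V$, together with marks $\omega_n$ at $x_n$ satisfying $f(\omega_n)=\omega_{n+1}$.

Enlarge $G$ to a graph $G_N$ by adding the marks at points of $V$ as vertices, and the marks at points of $f^{-1}V$ as edges. For such an edge $\omega$, based at $x$, put
\[
t(\omega)=f(\omega),\qquad
i(\omega)=\begin{cases}\omega&\text{if }x\in V,\\ \text{the edge of $X$ containing }x&\text{if }x\notin V.\end{cases}
\]
Both maps are surjective, and $G_0=G$. In a path of $G_N$, a mark can be followed only by its image under $f$.

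\begin{lemma}\label{model}
There are conjugacies $\Sigma_N\cong\Sigma_{G_N}$ under which $\delta_j$ leaves pieces unchanged, and replaces a mark $z_n$ by a symbol determined by the marks among $z_{n-d},\dots,z_n$.
\end{lemma}

\begin{proof}
Send a diagonal point $(I,\dots,I)$ to $I$. Send a marked orbit to the path $z$ in which $z_n=\omega_n$ if $x_n\in f^{-1}V$, and $z_n$ is the piece containing $x_n$ otherwise.

A path containing a mark comes from exactly one marked orbit. This is clear if all its symbols are marks. Otherwise it has a first mark, which determines the orbit from that time on. Each earlier $x_n$ is the unique preimage of $x_{n+1}$ in the piece $z_n$, and the earlier marks are obtained by pulling back. So we have an equivariant bijection.

We recover $(I^0,\dots,I^N)$ from $z$ as follows. If $z_n$ is a piece, then $I^l_n=z_n$ for all $l$. If it is a mark, let $m$ be the least index in $[n-d,n]$ for which $z_m$ is a mark. Either $m=n-d$, or $x_m\notin V$. In both cases Lemma \ref{gates} shows that $f^{n-m}$ sends the $l$th gate of $z_m$ to a single germ, and $I^l_n$ is the piece containing this germ. So the inverse bijection is continuous, and by compactness it is a conjugacy.

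Finally, $\delta_j$ deletes the $j$th gate of each mark if the result is non-constant. Otherwise it replaces $z$ by $I^l$, for any $l\ne j$. This gives the last claim.
\end{proof}

Put $C_N=\Z G_N^0$. Regard a \emph{constant} tuple of gates at a vertex as an element of $C_N$ by the convention
\begin{equation}\label{conv}
(g,\dots,g)=\sum_{h\in g}e(h).
\end{equation}
Define $\Delta_j:C_N\to C_{N-1}$ to fix each $e\in E$ and to delete the $j$th entry of each tuple. This is consistent with \eqref{conv}, so $\sum_j(-1)^j\Delta_j$ makes $C$ a chain complex.

\begin{lemma}\label{faces}
The map $\gamma^s$ is a chain map of $C$. The two complexes of Theorem \ref{found}(4) are $\varinjlim(C,\gamma^s)$ and $\varinjlim(C^T,\gamma^u)$, where $C^T$ is the transposed complex.
\end{lemma}

\begin{proof}
We check the hypotheses of Lemma \ref{transpose} for $\delta_j$ and $\Delta_j$. The first holds by Lemma \ref{model}. Let $S$ be a stable $k$-cylinder.

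If $S$ has type $e\in E$, the symbols before time $k$ form an arbitrary path of pieces ending at $e$. The map $\delta_j$ keeps them, and they do not influence its later symbols. So $\delta_jS$ is a stable $k$-cylinder of type $e$.

If the type of $S$ is a mark $\omega$ at $v$, then $S$ consists of all marked orbits with $x_k=v$ and $\omega_k=\omega$. Delete the $j$th entry of $\omega$. If a mark remains, $\delta_jS$ is the stable $k$-cylinder of that type. If $(g,\dots,g)$ remains, then by Lemma \ref{cover}, $\delta_jS$ consists of the diagonal points whose tail from time $k$ is the itinerary of a germ $h\in g$. These form one stable $k$-cylinder of type $e(h)$ for each $h\in g$, in agreement with \eqref{conv}.
\end{proof}

Let $K$ be the complex $\partial:\Z V\to\Z E$, placed in degrees $1$ and $0$. Define
\[
\theta:\Z V\to\Z V,\qquad \theta v=\sum_{u\in V,\ f(u)=v}\eta(u)\,u .
\]

\begin{lemma}\label{reduce}
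We have $\partial\theta=\gamma^s\partial$, and there is a chain homotopy equivalence $q:C\to K$ which intertwines $\gamma^s$ with $(\theta,\gamma^s)$.
\end{lemma}

\begin{proof}
Let $q$ be the identity in degree $0$ and zero above degree $1$. In degree $1$, put $q(e)=0$ for $e\in E$, and
\[
q(g,g')=\tfrac12\bigl(\varepsilon(g')-\varepsilon(g)\bigr)\,v
\]
for gates $g,g'$ at $v$. This formula is consistent with \eqref{conv}, and it shows that $q$ kills boundaries from degree $2$. In degree $1$ the boundary of $e$ is zero, and the boundary of $(v^\mp,v^\pm)$ is $\pm\partial v$ by \eqref{conv}. So $q$ is a chain map.

The map $\gamma^s$ preserves $\Z E$. It sends $(v^-,v^+)$ to a sum with one term for each point $u$ of $f^{-1}\{v\}$. If $u\notin V$, the term lies in $E$; if $u\in V$, it is a mark with image $\eta(u)u$ under $q$. The same holds with opposite signs for $(v^+,v^-)$. Hence $q\gamma^s=\theta q$ in degree $1$. Since $q$ is onto and $\gamma^s$ is a chain map, $\partial\theta=\gamma^s\partial$.

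The elements of $E$ span a subcomplex $C'$ of $C$ whose differentials are alternately zero and the identity. Its homology is $\Z E$, in degree $0$. The quotient $C/C'$ has one summand for each vertex $v$: the complex of all tuples in $\{v^-,v^+\}$, modulo the constant tuples. The complex of all tuples is a cone, so its homology is $\Z$ in degree $0$. The constant tuples have homology $\Z^2$ in degree $0$. The summand therefore has homology $\Z$ in degree $1$, generated by $(v^-,v^+)$.

Thus $q$ induces isomorphisms $H_*(C')\cong K_0$ and $H_*(C/C')\cong K_1$. By the five lemma it is an isomorphism on homology. Both complexes are free and bounded below, so $q$ is a chain homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The transpose of $q$ is also a chain homotopy equivalence, and homology commutes with inductive limits. Lemmas \ref{faces} and \ref{reduce} therefore give the statements in all degrees other than $1$, together with
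\[
H^s_1\cong\varinjlim(\ker\partial,\theta),\qquad
H^u_1\cong\varinjlim(\coker\partial^T,\theta^T).
\]

The group $\coker\partial^T$ is generated by $V$, with one relation $\varepsilon(h)v+\varepsilon(h')v'=0$ for each edge, where $h,h'$ are the ends of the edge and $v,v'$ their base points. Changing the labelling only changes the signs of generators. So we may label along a spanning tree of $X$ to make all edges of the tree coherent, and in the orientable case we may make every edge coherent, by Lemma \ref{orient}. The edges of the tree identify all vertices. Any other edge imposes nothing further if it is coherent, and imposes $2v=0$ if it is not. By Lemma \ref{orient}, $\coker\partial^T$ is $\Z$ in the orientable case and $\Z_2$ otherwise, and any vertex generates it.

Since $\theta^Tv=\eta(v)f(v)$, the map $\theta^T$ is an automorphism of this group. Dually, $\theta$ is an automorphism of $\ker\partial=\operatorname{Hom}(\coker\partial^T,\Z)$, which is $\Z$ or $0$ respectively. Passing to the limit therefore changes neither group.
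\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $\partial p=2w$ and $\theta p=\eta(p)p$, so Lemma \ref{reduce} gives $\gamma^sw=\eta(p)w$. Consequently $[w,n]=\pm[w,1]$ for all $n$, and $w^*$ is well defined. By Theorem \ref{general},
\[
H^s_0\cong D^s(\Sigma_X)/\langle2[w,1]\rangle,\qquad
H^u_0\cong\ker(2w^*)=\ker w^*.
\]
The only two labellings have the same coherent edges, so by Lemma \ref{orient} we have $w=0$ in the orientable case. The remaining groups are given by Theorem \ref{general}.
\end{proof}

\end{document}
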